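\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\title{\bf Codegrees of Projective Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove Zak's conjectured lower bound on the degree of the dual variety for all smooth complex projective threefolds, and we determine when it is attained. This follows from a stronger estimate. If the dual of a smooth nondegenerate threefold in $\P^N$ is a hypersurface, then its degree is at least $2N-10$, apart from the quadratic embeddings of $\P^3$ and one explicit series of scrolls over the plane. The estimate is sharp for every odd $N\geq 7$. The proof combines Euler characteristics of linear sections with adjunction theory and an inequality for very ample vector bundles of rank two.
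\end{abstract}

\section{Introduction}

A smooth irreducible complex variety $X\subsetneq\P^N$ has a dual variety $X^\vee$, whose points are the hyperplanes tangent to $X$. The degree of $X^\vee$ is called the \emph{codegree} of $X$. Usually $X^\vee$ is a hypersurface, and its equation is the discriminant of the family of hyperplane sections. We ask how small the degree of this discriminant can be in terms of $N$. Throughout, $X$ is assumed to be \emph{nondegenerate}, that is, not contained in a hyperplane.

Zak \cite{zak2004} conjectured that a smooth nondegenerate variety of dimension $n$ satisfies
\begin{equation}\label{eq:zak}
\deg X^\vee\,\geq\,\frac{2(N+1)}{n+2}.
\end{equation}
This paper settles the case $n=3$ and concerns only that dimension. We begin with two threefolds for which \eqref{eq:zak} is an equality.

\begin{example}\label{ex:veronese}
The dual of a smooth quadric in $\P^4$ is again a quadric. The hyperplane sections of the Veronese threefold $v_2(\P^3)\subset\P^9$ are the quadric surfaces. Their discriminant is the determinant of a symmetric $4\times4$ matrix, so the codegree is four.
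\end{example}

For large $N$, the smallest degree of a dual hypersurface turns out to be about five times the number in \eqref{eq:zak}. The extremal varieties come from a tangency problem in the plane.

\begin{example}\label{ex:tact}
For $a\geq2$, let $X_a=\P(\O_{\P^2}(1)\oplus\O_{\P^2}(a))$, embedded by all sections of its tautological line bundle $H_a$. A hyperplane is a pair of ternary forms of degrees $1$ and $a$. The discriminant vanishes when the line is tangent to the curve. It has degree $a(a-1)$ in the coefficients of the line and degree $2(a-1)$ in those of the curve. Hence
\begin{equation}\label{eq:Xa}
N+1\,=\,3+\binom{a+2}{2},\qquad \deg X_a^\vee\,=\,a^2+a-2\,=\,2N-5-\sqrt{8N-15}.
\end{equation}
\end{example}

The inequality \eqref{eq:zak} is known when $X^\vee$ is a hypersurface whose Hessian does not vanish identically. We refer to \cite{zak2004} for this result and its origin in the work of B.~Segre, and to \cite{fuliu} for recent work on varieties that attain the bound. Smooth varieties of codegree three were classified by Zak \cite{zak1993}. For surfaces, lower bounds on the codegree in terms of the degree go back to Marchionna \cite{marchionna}. The earlier work closest to ours is that of Lanteri and Turrini \cite{lanteriturrini}, who study threefolds with a dual hypersurface of small degree. The use of the topological class formula together with adjunction is standard in that subject. To our knowledge, neither \eqref{eq:zak} for all smooth threefolds nor the optimal growth in $N$ has been established before.

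The main difficulty lies in scrolls over surfaces. There we apply Bogomolov's instability theorem together with the Hodge index theorem, a combination familiar from Reider's method \cite{reider}. For earlier work on ample rank two bundles with small second Chern class, see \cite{ballicolanteri}.

\paragraph{Contributions and outline.}
Section \ref{sec:class} recalls how Euler characteristics compute the codegree, and it treats threefolds with an effective adjoint divisor. Section \ref{sec:curves} deals with fibrations in quadrics and in Veronese surfaces. In Section \ref{sec:scrolls}, we prove an inequality for the Chern classes of very ample rank two bundles on surfaces (Theorem \ref{thm:bundle}). Section \ref{sec:general} contains the main results. If $X^\vee$ is a hypersurface, then
\[
\deg X^\vee\,\geq\,2N-10,
\]
unless $X$ is $v_2(\P^3)$, some $X_a$, or an isomorphic projection of one of these (Theorem \ref{thm:main}). Zak's inequality for threefolds follows, with equality only in Example \ref{ex:veronese} (Theorem \ref{thm:zak}). Section \ref{sec:cases} shows that the bound is sharp, and Section \ref{sec:future} collects some questions.

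\section{The class and the Euler characteristic}\label{sec:class}

We fix a smooth nondegenerate threefold $X\subset\P^N$ with $N\geq4$, and we write $H=\O_X(1)$. Let $S$ be a general hyperplane section of $X$ and let $C$ be a general hyperplane section of $S$. The curve $C$ is smooth and irreducible, and it spans a $\P^{N-2}$. We denote its genus by $g$, and we set $q=h^1(\O_X)=h^1(\O_S)$. The symbol $\chi$ always stands for the topological Euler characteristic. Projective bundles parametrize one-dimensional quotients.

\begin{definition}
The \emph{class} of $X$ is the integer
\begin{equation}\label{eq:class}
\delta\,=\,-\chi(X)+2\chi(S)-\chi(C).
\end{equation}
\end{definition}

The next statement is classical, see \cite{lamotke}. We recall the argument.

\begin{proposition}\label{prop:class}
If $X^\vee$ is a hypersurface, then $\delta=\deg X^\vee$. Otherwise $\delta=0$. The number $\delta$ is even, and $\delta\geq2(g-q)$. If $\delta=2$, then $X$ is a quadric in $\P^4$.
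\end{proposition}

\begin{proof}
A general pencil of hyperplane sections is a Lefschetz pencil. The number $\nu$ of its singular members is $\deg X^\vee$ if $X^\vee$ is a hypersurface, and zero otherwise. Each singular member has one node, so its Euler characteristic is $\chi(S)-1$. The total space of the pencil is the blow-up of $X$ along $C$. Computing its Euler characteristic in two ways gives $\chi(X)+\chi(C)=2\chi(S)-\nu$. Thus $\nu=\delta$.

Poincar\'e duality and $b_1(S)=b_1(X)=2q$ turn \eqref{eq:class} into
\[
\delta\,=\,\bigl(b_3(X)-b_1(X)\bigr)+2\bigl(b_2(S)-b_2(X)\bigr)+2(g-q).
\]
The first summand is even by Hodge theory and nonnegative by the hard Lefschetz theorem. The second is nonnegative by the hyperplane theorem. Finally, if $X^\vee$ is a quadric, then by biduality $X$ is a quadric hypersurface in its linear span.
\end{proof}

It is convenient to write the desired bound $\delta\geq2N-10$ in the form
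\begin{equation}\label{eq:goal}
N+1\,\leq\,\frac{\delta}{2}+6.
\end{equation}
A single section of $K_X+H$ is enough to guarantee it.

\begin{lemma}\label{lem:adjoint}
If $H^0(X,K_X+H)\neq0$, then $\delta\geq2N-2$.
\end{lemma}

\begin{proof}
By adjunction and Kodaira vanishing, there is an exact sequence
\[
H^0(S,K_S+H)\longrightarrow H^0(C,K_C)\longrightarrow H^1(S,K_S)\longrightarrow0.
\]
The image of the first map therefore has dimension $g-q$. Fix a nonzero section $\sigma$ of $K_X+H$. It does not vanish identically on the general curve $C$. The products of $\sigma$ with linear forms restrict to sections of $K_S+H$ on $S$. Since $C$ spans a $\P^{N-2}$, their restrictions to $C$ form a space of dimension $N-1$. Hence $g-q\geq N-1$, and Proposition \ref{prop:class} applies.
\end{proof}

\section{Fibrations over curves}\label{sec:curves}

In this section, $B$ is a smooth projective curve and $V$ is a vector bundle of rank $r\geq2$ and degree $e$ on $B$. We write $\xi$ for the tautological class on $\P(V)$ and $F$ for the class of a fiber. Then $\xi^r=e$ and $\xi^{r-1}F=1$. The canonical class is numerically equivalent to $-r\xi+(e-\chi(B))F$. We need two standard facts.

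\begin{lemma}\label{lem:quadrics}
Let $Z\subset\P(V)$ be a smooth divisor of numerical class $2\xi+bF$. Then $Z\to B$ has exactly $2e+rb$ singular fibers, and each of them is a quadric of corank one.
\end{lemma}

\begin{proof}
Locally on $B$, the divisor is given by a family of quadratic forms $Q_t$. The general form is nondegenerate by generic smoothness. Smoothness of $Z$ over $t=0$ means that the derivative $\frac{d}{dt}Q_t|_{t=0}$ has no nontrivial zero on $\ker Q_0$. So this kernel has dimension at most one, and $\det Q_t$ has only simple zeros. Globally, the determinant is a section of a line bundle of degree $2e+rb$.
\end{proof}

\begin{lemma}\label{lem:nef}
A nef vector bundle $G$ on $B$ satisfies $h^0(G)\leq\deg G+\rk G$.
\end{lemma}

\begin{proof}
Let $G'\subseteq G$ be the subsheaf generated by global sections, and let $r'$ be its rank. General sections give an injection $\O_B^{r'}\to G'$ whose cokernel has length $\deg G'$. Thus $h^0(G)=h^0(G')\leq r'+\deg G'$. Since $G$ is nef, the quotient $G/G'$ has nonnegative degree.
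\end{proof}

We call $(X,H)$ a \emph{quadric fibration} if there is a surjective morphism $\pi\colon X\to B$ whose fibers are quadric surfaces in $\P^N$. In that case $V=\pi_*H$ has rank four and is generated by the linear forms on $\P^N$. Moreover, $X$ is a divisor of relative degree two in $\P(V)$.

\begin{proposition}\label{prop:quadric}
Quadric fibrations satisfy \eqref{eq:goal}.
\end{proposition}

\begin{proof}
Let $2\xi+bF$ be the numerical class of $X$, and set $\Delta_r=2e+rb$. Two general linear forms are independent in every fiber of $V$. Hence $S$ and $C$ are smooth divisors of class $2\xi+bF$ in the projectivizations of $V/\O_B$ and $V/\O_B^2$. These are vector bundles of degree $e$ and of ranks three and two. Lemma \ref{lem:quadrics} gives
\[
\chi(X)=4\chi(B)-\Delta_4,\qquad \chi(S)=2\chi(B)+\Delta_3,\qquad \chi(C)=2\chi(B)-\Delta_2.
\]
Using $\Delta_4\geq0$ and $\chi(B)\leq2$, we obtain
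\[
\delta\,=\,\Delta_4+2\Delta_3+\Delta_2-2\chi(B)\,=\,2e+3\Delta_4-2\chi(B)\,\geq\,2e-4.
\]
By Lemma \ref{lem:nef}, we have $N+1\leq h^0(V)\leq e+4\leq\delta/2+6$.
\end{proof}

The next result will be applied to a blow-down of $X$, so we do not assume very ampleness. Let $A$ be an ample line bundle on a smooth projective threefold $Y$. Suppose that two smooth members $S_Y,S_Y'\in|A|$ meet transversally in a curve $C_Y$. We then set
\[
\delta(Y,A)\,=\,-\chi(Y)+2\chi(S_Y)-\chi(C_Y).
\]

\begin{proposition}\label{prop:veronese}
In this situation, suppose that $\pi\colon Y\to B$ is a $\P^2$-bundle and that $A$ restricts to $\O(2)$ on the fibers. Then $h^0(Y,A)\leq\delta(Y,A)/2+6$.
\end{proposition}

\begin{proof}
Write $Y=\P(V)$ with $V$ of rank three. Let $2\xi+bF$ be the numerical class of $A$, and set $\Delta=2e+3b$. We have $\chi(Y)=3\chi(B)$, and $\chi(S_Y)=2\chi(B)+\Delta$ by Lemma \ref{lem:quadrics}. Adjunction gives
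\[
-\chi(C_Y)\,=\,(K_Y+2A)A^2\,=\,\bigl(\xi+(e+2b-\chi(B))F\bigr)(2\xi+bF)^2\,=\,4\Delta-4\chi(B).
\]
Therefore $\delta(Y,A)=6\Delta-3\chi(B)$.

The bundle $G=\pi_*A$ is the twist of $\Sym^2V$ by a line bundle of degree $b$. It has rank six and degree $2\Delta$. Ampleness of $A$ says that the $\mathbb{Q}$-twist of $V$ by a class of degree $b/2$ is ample. Its symmetric square $G$ is then ample as well \cite[Section 6.2]{lazarsfeld}. In particular $\Delta>0$. If $B=\P^1$, then $G$ is a sum of six line bundles of positive degree, so $\Delta\geq3$. In all cases $\Delta\geq\frac32\chi(B)$, and Lemma \ref{lem:nef} yields
\[
h^0(Y,A)\,\leq\,2\Delta+6\,\leq\,3\Delta-\tfrac32\chi(B)+6\,=\,\frac{\delta(Y,A)}{2}+6.\qedhere
\]
\end{proof}

\section{Scrolls over surfaces}\label{sec:scrolls}

We now assume that $X=\P(E)$, where $E$ is a vector bundle of rank two on a smooth projective surface $T$, and that $H$ is the tautological line bundle. Thus $E$ is very ample and $L=\det E$ is ample. We write $K=K_T$ and $c=c_2(E)\geq0$. The relevant invariant of $E$ is the integer
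\begin{equation}\label{eq:x}
x\,=\,-K\cdot L-2c.
\end{equation}

\begin{lemma}\label{lem:scroll}
We have $\delta=L^2-x$ and $N+1\leq\delta/2+\max(3,\,x+2)$.
\end{lemma}

\begin{proof}
A general linear form gives a section of $E$ with $c$ simple zeros, and $S$ is the blow-up of $T$ at these points. Hence $\chi(X)=2\chi(T)$ and $\chi(S)=\chi(T)+c$. The class $K_X+2H$ is the pullback of $K+L$, so
\[
\deg C\,=\,H^3\,=\,L^2-c,\qquad 2g-2\,=\,(K_X+2H)H^2\,=\,(K+L)\cdot L.
\]
It follows that $\delta=2c+2g-2=L^2-x$.

Since $C$ spans a $\P^{N-2}$, we have $N+1\leq h^0(C,H)+2$. If $h^1(C,H)>0$, then $h^0(C,H)\leq g\leq\delta/2+1$. Otherwise, Riemann--Roch gives
\[
h^0(C,H)\,=\,L^2-c+1-g\,=\,\frac{L^2+x}{2}\,=\,\frac{\delta}{2}+x.\qedhere
\]
\end{proof}

\begin{example}\label{ex:split}
For $E=\O_{\P^2}(1)\oplus\O_{\P^2}(a)$ we have $L^2=(a+1)^2$, $c=a$ and $x=a+3$. This gives $\delta=a^2+a-2$, in agreement with \eqref{eq:Xa}. For $a=1$ the class is zero.
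\end{example}

We will show that no other very ample bundle has $x>4$. The first step is to bound $-K\cdot L$ by means of a suitable family of rational curves. The construction is the minimal model program with scaling. Part (ii) is a computation of the kind used by Hartshorne \cite{hartshorne}.

\begin{lemma}\label{lem:ruling}
Let $L$ be an ample divisor on a smooth projective surface $T$ with $K\cdot L<0$. There is a birational morphism $\rho\colon T\to T_0$, where $T_0$ is $\P^2$ or a $\P^1$-bundle over a curve, with the following properties. Let $R$ be the preimage of a general line, respectively of a general fiber, and set $k=L\cdot R$. Then
\begin{enumerate}
\item[(i)] $-K\cdot L\leq(2+R^2)\,L^2/k$;
\item[(ii)] if $R^2=0$, then $-K\cdot L\leq L^2/k+2k$;
\item[(iii)] if $R^2=1$, then $L^2\leq k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $K$ is not pseudoeffective. Let $t>0$ be the smallest number for which $K+tL$ is nef. By the cone theorem, $K+tL$ vanishes on a $K$-negative extremal ray. Such a ray is spanned by a $(-1)$-curve, by a fiber of a $\P^1$-bundle structure on $T$, or by a line in $T=\P^2$, see \cite[Chapters 1 and 3]{kollarmori}. In the last two cases we stop.

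In the first case, let $\rho'\colon T\to T'$ contract the $(-1)$-curve $D$. The divisor $L'=\rho'_*L$ is ample by the Nakai criterion, and $K'=K_{T'}$ is not pseudoeffective. Since $L\cdot D=1/t$, we have
\[
K+sL\,=\,\rho'^*(K'+sL')+(1-s/t)\,D\qquad\text{for all }s.
\]
Thus $K'+tL'$ is nef, and the threshold of $(T',L')$ is at most $t$. We repeat the step until it stops at a pair $(T_0,L_0)$ with threshold $t_0$. Because the thresholds do not increase, $K+t_0L$ is the sum of the nef class $\rho^*(K_{T_0}+t_0L_0)$ and an effective $\rho$-exceptional class. Hence $(K+t_0L)\cdot L\geq0$ and $(K+t_0L)\cdot R=0$. The curve $R$ is smooth and rational, so $-K\cdot R=2+R^2$ and $t_0=(2+R^2)/k$. This proves (i).

For (ii), let $B$ be the base of $T_0$ and let $F$ be a fiber. Choose a rational numerical class $\sigma$ on $T_0$ with $\sigma^2=0$ and $\sigma\cdot F=1$. Then $K_{T_0}\equiv-2\sigma-\chi(B)F$ and $L_0\equiv k\sigma+lF$ for some $l\in\mathbb{Q}$. Let $D_i$ be the total transforms on $T$ of the contracted curves, and set $m_i=L\cdot D_i$. Each $D_i$ is a subdivisor of a fiber of $T\to B$, so $0<m_i\leq k$. We have $L^2=2kl-\sum m_i^2$, and therefore
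\[
-K\cdot L\,=\,2l+k\chi(B)-\sum m_i\,\leq\,\frac{L^2}{k}+2k.
\]
Part (iii) is the Hodge index theorem.
\end{proof}

\begin{theorem}\label{thm:bundle}
Let $E$ be a very ample vector bundle of rank two on a smooth projective surface $T$. Then
\[
-K_T\cdot c_1(E)\,\leq\,2c_2(E)+4,
\]
unless $T\simeq\P^2$ and $E\simeq\O(1)\oplus\O(a)$ for some $a\geq2$.
\end{theorem}

\begin{proof}
We must show that $x\leq4$. Since $c\geq0$, we may assume $K\cdot L<0$. Take $R$ and $k$ from Lemma \ref{lem:ruling}. The restriction of $E$ to $R\simeq\P^1$ is ample, so $k\geq2$.

\smallskip
\emph{Case 1: $L^2\leq4c$.} Here $x\leq-K\cdot L-L^2/2$.

Suppose that $R^2=0$. For $k\geq4$, part (i) of the lemma gives $x\leq0$. For $k=2$, part (ii) gives $x\leq4$. For $k=3$, the two parts give $x\leq L^2/6$ and $x\leq6-L^2/6$, so $x\leq3$.

Suppose that $R^2=1$. Then $x\leq(3/k-1/2)L^2$ by (i). This is nonpositive for $k\geq6$. For $k<6$, part (iii) gives $x\leq3k-k^2/2\leq9/2$. As $x$ is an integer, we get $x\leq4$.

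\smallskip
\emph{Case 2: $L^2>4c$.} Bogomolov's theorem \cite{bogomolov,reider} provides a divisor $M$, a finite subscheme $W\subset T$, and an exact sequence
\begin{equation}\label{eq:bogomolov}
0\longrightarrow\O_T(L-M)\longrightarrow E\longrightarrow\mathcal{I}_W(M)\longrightarrow0,
\end{equation}
such that $L-2M$ has positive intersection with every ample divisor. Set $\beta=M\cdot R$. We may choose $R$ disjoint from $W$. Then $\O_{\P^1}(\beta)$ is a quotient of the ample bundle $E|_R$, so $\beta\geq1$. Since $R$ is nef, we also have $k\geq2\beta$.

We first bound $M^2$. The surjection in \eqref{eq:bogomolov} defines a section of $\P(E)\to T$ over $T\setminus W$. Its closure is a surface $\Sigma\subset\P^N$. The sheaf $\mathcal{I}_W(M)$ is generated by the images of the linear forms. Two general such sections define curves with no common component. These curves contain $W$ and meet in $\deg\Sigma$ points outside $W$. Hence $M^2\geq\deg\Sigma\geq1$, and $M^2=1$ is possible only if $W$ is empty and $\Sigma$ is a plane. In that event, $T\simeq\Sigma\simeq\P^2$ and $\O_T(M)=\O(1)$. Line bundles on $\P^2$ have no first cohomology, so \eqref{eq:bogomolov} splits and $E\simeq\O(1)\oplus\O(a)$. The inequality $L^2>4c$ forces $a\geq2$, which is the stated exception. From now on, we assume $M^2\geq2$.

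The class $\beta L-kM$ is orthogonal to the nonzero nef class $R$. By the Hodge index theorem, its square is nonpositive. This reads
\[
2\,L\cdot M\,\geq\,\frac{\beta}{k}L^2+\frac{k}{\beta}M^2.
\]
The sequence \eqref{eq:bogomolov} gives $c\geq(L-M)\cdot M$. Using $k\geq2\beta$ and $M^2\geq2$, we obtain
\begin{equation}\label{eq:c2}
2c\,\geq\,\frac{\beta}{k}L^2+\Bigl(\frac{k}{\beta}-2\Bigr)M^2\,\geq\,\frac{\beta}{k}L^2+\frac{2k}{\beta}-4\,\geq\,\frac{\beta}{k}L^2.
\end{equation}
If $\beta\geq2+R^2$, then (i) and \eqref{eq:c2} give $x\leq0$. Three possibilities remain.
\begin{itemize}
\item If $R^2=0$ and $\beta=1$, then (ii) and \eqref{eq:c2} give
\[
x\,\leq\,\Bigl(\frac{L^2}{k}+2k\Bigr)-\Bigl(\frac{L^2}{k}+2k-4\Bigr)\,=\,4.
\]
\item If $R^2=1$ and $\beta=2$, then (i), (iii) and \eqref{eq:c2} give
\[
x\,\leq\,\frac{3L^2}{k}-\Bigl(\frac{2L^2}{k}+k-4\Bigr)\,=\,\frac{L^2}{k}-k+4\,\leq\,4.
\]
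\item If $R^2=1$ and $\beta=1$, then $M^2\leq1$ by the Hodge index theorem. This contradicts our assumption.\qedhere
\end{itemize}
\end{proof}

Together with Lemma \ref{lem:scroll}, this gives the following result.

\begin{corollary}\label{cor:scroll}
A three-dimensional scroll over a surface satisfies \eqref{eq:goal}, unless $(X,H)\simeq(X_a,H_a)$ for some $a\geq2$.
\end{corollary}

\section{Arbitrary threefolds}\label{sec:general}

Adjunction theory reduces the general case to those treated so far. We state the published results that we use. The first is due to Sommese, Fujita and Ionescu, see \cite[Chapter 7]{beltramettisommese}, \cite[Section 11]{fujita} and \cite{ionescu}. We write $Q$ for a smooth quadric threefold.

\begin{theorem}\label{thm:adjunction}
Let $H$ be a very ample line bundle on a smooth projective threefold $X$. At least one of the following holds.
\begin{enumerate}
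\item[(a)] The pair $(X,H)$ is $(\P^3,\O(1))$, $(Q,\O(1))$, or a scroll in planes over a smooth curve.
\item[(b)] We have $K_X=-2H$.
\item[(c)] The pair $(X,H)$ is a quadric fibration over a smooth curve.
\item[(d)] We have $X=\P(E)$ for a rank two bundle $E$ on a smooth surface, and $H$ is tautological.
\item[(e)] The variety $X$ is the blow-up $\rho\colon X\to Y$ of a smooth threefold at finitely many distinct points, possibly none. Moreover, $H=\rho^*A-D$, where $D$ is the exceptional divisor and $A$ is ample. Either $K_Y+A$ is nef, or $(Y,A)$ is $(\P^3,\O(3))$, $(Q,\O(2))$, or a $\P^2$-bundle over a smooth curve with $A$ restricting to $\O(2)$ on the fibers.
\end{enumerate}
\end{theorem}

The threefolds in (b) are the del Pezzo threefolds, classified by Fujita and Iskovskikh \cite[Section 8]{fujita}. They satisfy $h^0(H)=H^3+2$ and $H^3\leq8$. The only one of degree eight is $(\P^3,\O(2))$. The only one of degree seven is the blow-up of $\P^3$ at a point, which is $(X_2,H_2)$.

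We also need the following special case of a nonvanishing theorem of H\"oring \cite{horing}.

\begin{theorem}\label{thm:horing}
Let $A$ be an ample line bundle on a smooth projective threefold $Y$. If $K_Y+A$ is nef, then $H^0(Y,K_Y+A)\neq0$.
\end{theorem}

We can now prove our main estimate.

\begin{theorem}\label{thm:main}
Let $X\subset\P^N$ be a smooth nondegenerate threefold whose dual variety is a hypersurface. Then
\[
\deg X^\vee\,\geq\,2N-10,
\]
unless $(X,H)$ is isomorphic to $(\P^3,\O(2))$ or to $(X_a,H_a)$ for some $a\geq2$. In these cases, the codegree is $4$ and $a^2+a-2$, respectively.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:class}, we have $\deg X^\vee=\delta>0$. The class depends only on the pair $(X,H)$, so the last sentence follows from Examples \ref{ex:veronese} and \ref{ex:split}. A quadric in $\P^4$ satisfies \eqref{eq:goal}. We may therefore assume that $X$ is not a quadric, so that $\delta\geq4$. We go through the list in Theorem \ref{thm:adjunction}.

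A scroll in planes over a curve $B$ has $\delta=-3\chi(B)+4\chi(B)-\chi(B)=0$, so case (a) does not occur. In case (b), degrees seven and eight are among the stated exceptions. For smaller degrees we have $N+1\leq8\leq\delta/2+6$. Cases (c) and (d) are Proposition \ref{prop:quadric} and Corollary \ref{cor:scroll}.

In case (e), we have $K_X+H=\rho^*(K_Y+A)+D$. If $K_Y+A$ is nef, then this bundle has a nonzero section by Theorem \ref{thm:horing}, and Lemma \ref{lem:adjoint} applies.

For the other pairs in (e), let $p$ be the number of points blown up. Each component of $D$ is a plane in $\P^N$, and two general hyperplanes cut it in distinct lines. Hence two general hyperplane sections of $X$ map to smooth members $S_Y,S_Y'$ of $|A|$ which meet transversally. The surface $S$ is the blow-up of $S_Y$ at $p$ points, and $C\simeq C_Y$. Since $\chi(X)=\chi(Y)+2p$ and $\chi(S)=\chi(S_Y)+p$, we find
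\[
\delta\,=\,\delta(Y,A),\qquad N+1\,\leq\,h^0(X,H)\,\leq\,h^0(Y,A).
\]
For $\P^2$-bundles, Proposition \ref{prop:veronese} now gives \eqref{eq:goal}. For $(\P^3,\O(3))$, the linear sections are a cubic surface and a curve of genus ten. Thus $\delta=-4+18+18=32$, and $h^0(A)=20\leq22$. For $(Q,\O(2))$, they are a quartic del Pezzo surface and a curve of genus five. Thus $\delta=-4+16+8=20$, and $h^0(A)=14\leq16$.
\end{proof}

The exceptional scrolls can be absorbed into a single formula.

\begin{corollary}\label{cor:uniform}
Let $X\subset\P^N$ be as in Theorem \ref{thm:main}, and suppose that $X$ is not $v_2(\P^3)\subset\P^9$. Then
\[
\deg X^\vee\,\geq\,2N-5-\sqrt{8N-15}.
\]
Equality holds for every threefold $X_a$ in Example \ref{ex:tact}.
\end{corollary}

\begin{proof}
The right-hand side increases with $N\geq4$. It is negative for $N=4$ and at most $2N-10$ for $N\geq5$. So only the exceptions in Theorem \ref{thm:main} need to be checked. For $(\P^3,\O(2))$ with $N\leq8$, the right-hand side is at most four. For $(X_a,H_a)$, the claim follows from \eqref{eq:Xa} and monotonicity.
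\end{proof}

Finally, we deduce Zak's inequality. No assumption on the dimension of $X^\vee$ is needed.

\begin{theorem}\label{thm:zak}
Every smooth nondegenerate threefold $X\subsetneq\P^N$ satisfies
\[
\deg X^\vee\,\geq\,\frac{2(N+1)}{5}.
\]
Equality holds if and only if $X$ is a quadric in $\P^4$ or the Veronese threefold in $\P^9$.
\end{theorem}

\begin{proof}
Suppose first that $X^\vee$ is a hypersurface. If $\delta=2$, then $X$ is a quadric and equality holds. If $\delta\geq4$ and \eqref{eq:goal} holds, then $N+1\leq\delta/2+6<5\delta/2$. For $(X_a,H_a)$, Equation \eqref{eq:Xa} gives $N+1\leq\delta/2+a+5$. This is less than $5\delta/2$, because $a+5<2(a^2+a-2)$ for $a\geq2$. For $(\P^3,\O(2))$ we have $N+1\leq10=5\delta/2$, with equality exactly for the complete linear system.

Suppose now that $X^\vee$ is not a hypersurface. A smooth nonlinear threefold with this property is a scroll in planes over a curve $B$, and its dual has codimension two \cite{ein}. In particular, $b_2(X)=2$. Thus $X$ is not a hypersurface, and $N\geq5$. Since $X^\vee$ has codimension two, the dual of the general hyperplane section $S$ is the projection of $X^\vee$ from a general point \cite[Chapter 1, Section 4]{gkz}. Hence $S^\vee$ is a hypersurface of the same degree as $X^\vee$. The pencil argument from Proposition \ref{prop:class}, applied to the surface $S$, gives
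\[
\deg S^\vee\,=\,\chi(S)-2\chi(C)+\deg X\,=\,\deg X.
\]
Here we used that $S$ is a $\P^1$-bundle over $B$ and that $C\simeq B$. A nondegenerate threefold has degree at least $N-2$, and $N-2>2(N+1)/5$ for $N\geq5$.
\end{proof}

\section{Case studies}\label{sec:cases}

\subsection{Scrolls over a quadric surface}

Let $T=\P^1\times\P^1$ and $E=\O(1,1)\oplus\O(s-1,1)$ with $s\geq2$. In the notation of Section \ref{sec:scrolls}, we have $L^2=4s$, $-K\cdot L=2s+4$ and $c=s$. Thus $x=4$, and the inequality in Theorem \ref{thm:bundle} is an equality. Embedding $\P(E)$ by its complete linear system, we obtain
\[
N\,=\,2s+3,\qquad\deg X^\vee\,=\,4s-4\,=\,2N-10.
\]
So Theorem \ref{thm:main} is sharp for every odd $N\geq7$. The first member of this series is the Segre threefold $\P^1\times\P^1\times\P^1$, whose discriminant is Cayley's hyperdeterminant.

\subsection{Classical discriminants}

Table \ref{tab} compares the bounds on some familiar threefolds, each embedded by a complete linear system. Square roots are rounded to one decimal place. The Veronese threefold is the one exception to Corollary \ref{cor:uniform}.

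\begin{table}[ht]
\centering
\caption{Codegrees and their lower bounds.}\label{tab}
\smallskip
\begin{tabular}{lcccc}
\toprule
$(X,H)$ & $N$ & $\deg X^\vee$ & $2(N+1)/5$ & $2N-5-\sqrt{8N-15}$\\
\midrule
$((\P^1)^3,\O(1,1,1))$ & 7 & 4 & 3.2 & 2.6\\
$(X_2,H_2)$ & 8 & 4 & 3.6 & 4\\
$(\P^3,\O(2))$ & 9 & 4 & 4 & 5.5\\
$(\P^2\times\P^1,\O(2,1))$ & 11 & 12 & 4.8 & 8.5\\
$(X_3,H_3)$ & 12 & 10 & 5.2 & 10\\
$(Q,\O(2))$ & 13 & 20 & 5.6 & 11.6\\
$(X_4,H_4)$ & 17 & 18 & 7.2 & 18\\
$(\P^3,\O(3))$ & 19 & 32 & 8 & 21.3\\
\bottomrule
\end{tabular}
\end{table}

\section{Future directions}\label{sec:future}

Our results leave the following questions open.
\begin{enumerate}
\item Which threefolds satisfy $\deg X^\vee=2N-10$? What is the best bound for even $N$, once the exceptions in Theorem \ref{thm:main} are removed?
\item Does a linear bound in $N$ persist for threefolds with isolated singularities? The class formula then acquires local correction terms, which would have to be controlled.
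\item The proof uses Kodaira vanishing, Bogomolov's theorem and biduality. Does Theorem \ref{thm:main} hold for reflexive threefolds in positive characteristic?
\end{enumerate}

\end{document}
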